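\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Haus}{\mathcal H^{d-1}}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
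\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Fluctuations in arbitrary bounded domains]{Non-equilibrium fluctuations of open exclusion and inclusion processes in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a functional central limit theorem for the density of the symmetric exclusion (SEP) and inclusion (SIP) processes with reservoirs, started from the stationary non-equilibrium state or from a local Gibbs law. It holds in path space, in $H^{-q}$ for every $q>d/2$. With reservoirs weighted by harmonic measure, it covers every bounded domain and the Dirichlet, Robin and Neumann regimes. It contains the theorem of Dello Schiavo, Portinale and Sau on finite-dimensional distributions in Lipschitz domains. We also prove a Berry--Esseen bound of optimal order, valid on every finite network with a constant independent of the network. The main tool is a variance bound for quadratic variations that uses no geometric information.
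\end{abstract}

\maketitle

\section{Introduction}

A diffusive particle system coupled to reservoirs of unequal densities settles into a stationary non-equilibrium state (SNS) with long-range correlations \cite{Spo}. For the symmetric exclusion process (SEP) on a segment, the density fluctuations in this state, and during relaxation to it, are asymptotically Gaussian \cite{LMO}. The same holds when the reservoirs are slowed down \cite{FGN,GJMN}.

In dimension $d\ge2$, the closest earlier result is due to Dello Schiavo, Portinale and Sau \cite[Thm.~3.13]{DPS}. They study SEP and the symmetric inclusion process (SIP) on a lattice of mesh $\eps$ in a bounded Lipschitz domain, with boundary rates of order $\eps^{\beta-2}$. They show that the finite-dimensional distributions of the stationary fluctuation field have a Gaussian limit, of Dirichlet, Robin or Neumann type according as $\beta<1$, $\beta=1$ or $\beta>1$. They obtain neither tightness nor a rate, and they expect that the result does not extend to rougher domains, such as H\"older ones.

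In other settings, equilibrium fluctuations with reservoirs are known on the Sierpi\'nski gasket \cite{CG}, and non-equilibrium fluctuations of gradient exclusion processes in $d\le3$ are treated in \cite{LS}. Gess and Konarovskyi \cite{GK1,GK2} obtain rates for smooth functionals of SEP on the torus, without reservoirs and with a smooth initial profile.

\subsection*{Main results}
We treat both SEP and SIP, started from the SNS or from a local Gibbs law.
\begin{itemize}
\item Linear statistics satisfy a \emph{Berry--Esseen bound} of optimal order on every finite network, \textbf{Theorem~\ref{t:BE}}.
\item In every bounded domain, and for all polynomially bounded reservoir rates, the fluctuation fields are \emph{tight} in path space at the optimal Sobolev regularity, and all limit points are Gaussian, \textbf{Theorem~\ref{t:tight}}.
\item The \emph{limit is identified} under conditions that involve only the one-particle Dirichlet form, \textbf{Theorem~\ref{t:limit}}.
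\item These conditions hold for \emph{every bounded domain and every $\beta\in\R$} if the reservoirs are weighted by harmonic measure. They also hold for the discretization of \cite{DPS} on a class of domains larger than the Lipschitz one, which for $\beta<1$ contains all H\"older domains, \textbf{Theorem~\ref{t:domains}}.
\end{itemize}
Some adaptation of the weights to the boundary is necessary. With unit weights, the Robin regime of a H\"older domain can occur at any $\beta\in(1,2)$ (Remark~\ref{r:holder}).

As in \cite{DPS}, we write the field as the terminal value of a martingale and use duality. There the quadratic variation is controlled by heat kernel bounds up to the boundary, which depend on the Lipschitz assumption. We instead solve the backward equation for the quadratic variation in the space of quadratic polynomials, and estimate the solution by weighted energy identities. This gives a variance bound on every network (Proposition~\ref{p:QV}). After that, $L^2$-convergence of one-particle objects is enough.

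Several ingredients come from elsewhere. The SEP case of Theorem~\ref{t:BE} is a short deduction from \cite{BBL,MS}, along the lines of \cite{GLP}; the substantial case is SIP. Lemma~\ref{l:gauss} is a form of the relation between SIP and the Brownian momentum and energy processes \cite{GKRV,RS}. The random covariance matrix in its proof is the analogue of the two-point matrix of \cite{BJSW}. Centered duality functions are used in \cite{FRS}, and the use of cubes to discretize arbitrary domains follows Burdzy and Chen \cite{BC}.

\subsection*{Organization of the paper}
The models are defined in \S\ref{s:setting} and the results are stated in \S\ref{s:results}. Duality relations and moment bounds are collected in \S\ref{s:aux}. The four theorems are proved, in order, in \S\S\ref{s:BE}--\ref{s:domains}. No lattice or domain appears in \S\S\ref{s:aux}--\ref{s:BE}.

\section{Setting and models}\label{s:setting}

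\subsection*{General notation}
We fix $\sigma=-1$ (SEP) or $\sigma=1$ (SIP), and a density bound $K\ge1$, with $K=1$ for SEP. We set $\chi(r)=r(1+\sigma r)$. The variable $Z$ is standard normal and independent of everything else, and $\Phi$ is its distribution function. Constants $C$ may change from line to line. In \S\S\ref{s:aux}--\ref{s:BE} they depend only on $K$ and on their subscripts.

\subsection{Exclusion and inclusion processes on a network}
A \emph{network} consists of:
\begin{itemize}
\item a finite set $V$, connected by symmetric conductances $c_{xy}\ge0$, with $c_{xx}=0$;
\item reservoir rates $\kappa\colon V\to[0,\infty)$, not all zero;
\item reservoir densities $\vartheta\colon V\to[0,K]$.
\end{itemize}
We attach to each $x\in V$ a new vertex $x^*$ by an edge of conductance $\kappa(x)$, and write $\overline V=V\cup V^*$. Configurations $\eta$ belong to $\{0,1\}^V$ for SEP and to $\mathbb N_0^V$ for SIP, and are extended by $\eta(x^*)=\vartheta(x)$. The process $\eta_t$ has generator
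\begin{equation}\label{e:gen}
\cL F(\eta)=\sum_{x,y\in\overline V}c_{xy}\,\eta(x)(1+\sigma\eta(y))\big(F(\eta^{x,y})-F(\eta)\big).
\end{equation}
Here $\eta^{x,y}$ is obtained by moving a particle from $x$ to $y$, leaving the values on $V^*$ unchanged. The process has a unique invariant law, the SNS, and converges to it; see \cite{FRS}. The \emph{local Gibbs law} with profile $\rho_0\colon V\to[0,K]$ is the product of Bernoulli (SEP) or geometric (SIP) laws with means $\rho_0(x)$.

\emph{Throughout, the initial law is either a local Gibbs law or the SNS.} We put $\rho_t=\E\eta_t$ and $\bar\eta_t=\eta_t-\rho_t$. In the stationary case $\rho_t$ is denoted by $h$. Test functions on $V$ are extended by zero to $V^*$, and $\ip fg=\sum_{x\in V}f(x)g(x)$.

\subsection{Lattice approximations of bounded domains}
Let $\Omega\subset\R^d$, $d\ge2$, be bounded, open and connected, with $0\in\Omega$. Let $\eps$ tend to zero along a sequence. A set $\Omega_\eps\subset\Omega\cap\eps\Z^d$ is regarded as a graph with nearest-neighbor edges, and $\partial\Omega_\eps$ is its set of vertices of degree less than $2d$.

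\begin{definition}\label{d:approx}
A \emph{lattice approximation} of $\Omega$ consists of connected graphs $\Omega_\eps$ and non-zero measures $\omega_\eps=\eps^{d-1}\sum_{x\in\partial\Omega_\eps}\alpha_\eps(x)\delta_x$, with $0\le\alpha_\eps\le\eps^{-C}$, such that:
\begin{itemize}
\item the lattice points of any compact subset of $\Omega$ belong to $\Omega_\eps$ for small $\eps$;
\item $\eps^d\#\Omega_\eps\to|\Omega|$, and $\partial\Omega_\eps$ lies within distance $C\eps$ of $\partial\Omega$.
\end{itemize}
\end{definition}

We use two families of graphs. The graph $\Omega^{\rm cube}_\eps$ is the component of the origin in $\{x\in\eps\Z^d:x+[-\eps,\eps]^d\subset\Omega\}$. It has the listed properties for every $\Omega$. The graph $\Omega^{\rm grid}_\eps$, used in \cite{DPS}, consists of the lattice points that can be joined to the origin inside $\Omega$ along lattice lines. It has the listed properties whenever $|\partial\Omega|=0$.

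Fix $\beta\in\R$ and a continuous $\vartheta\colon\overline\Omega\to[0,K]$. We consider the network
\[
V=\Omega_\eps,\qquad c_{xy}=\eps^{-2}\one_{|x-y|=\eps},\qquad \kappa=\eps^{\beta-2}\alpha_\eps\one_{\partial\Omega_\eps},
\]
with reservoir densities $\vartheta_\eps\in[0,K]$ such that $\max_{\partial\Omega_\eps}|\vartheta_\eps-\vartheta|\to0$. Its \emph{fluctuation field} is
\[
\cY^\eps_t(f)=\eps^{d/2}\sum_{x\in\Omega_\eps}f(x)\big(\eta_t(x)-\rho^\eps_t(x)\big).
\]
The rates are affine in the reservoir density. Hence the model of \cite{DPS} is the case $\vartheta_\eps(x)=\sum_zq_\eps(x,z)\vartheta(z)$, in the notation of that paper.

\subsection{Admissible approximations}
We identify a function on $\Omega_\eps$ with a step function on the cubes $x+[-\eps/2,\eps/2)^d$. All functions are extended by zero, and $u_\eps\to u$ means convergence in $L^2(\R^d)$. Let $\nabla^\eps_iu(x)=\eps^{-1}(u(x+\eps e_i)-u(x))$ if both points lie in $\Omega_\eps$, and $0$ otherwise. The one-particle Dirichlet form is
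\[
\cE_\eps(u)=\|\nabla^\eps u\|^2_{L^2}+\eps^{\beta-1}\omega_\eps(u^2).
\]
Call a sequence $(u_\eps)$ \emph{tame} if $\|u_\eps\|_\infty+\|\nabla^\eps u_\eps\|_{L^2}$ is bounded. Tame sequences form an algebra containing the restrictions of Lipschitz functions. Put $\cB=H^1(\Omega)\cap L^\infty(\Omega)$. In the next definition, convergence along subsequences is allowed in (D) and (T).

\begin{definition}\label{d:adm}
A lattice approximation is \emph{admissible} for $\beta<1$ if (D) holds, and for $\beta\ge1$ if (R) and (T) hold.
\begin{itemize}
\item[(D)] If $u_\eps\to u$ is tame and $\cE_\eps(u_\eps)$ is bounded, then $u\in H^1_0(\Omega)$.
\item[(R)] For each $u\in\cB$ there is a tame sequence with $u_\eps\to u$ and $\nabla^\eps u_\eps\to\nabla u$.
\item[(T)] There is a non-zero linear functional $\Lambda$ on $\cB$ such that $\omega_\eps(u_\eps)\to\Lambda(u)$ whenever $u_\eps\to u$ is tame.
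\end{itemize}
\end{definition}

The functional $\Lambda$ plays the role of integration over $\partial\Omega$. By (R) and truncation, it is positive and $|\Lambda(u)|\le\Lambda(1)\|u\|_\infty$. In particular $\Lambda(1)>0$. We define $\Lambda(\vartheta u)$ for $u\in\cB$ by approximating $\vartheta$ uniformly with Lipschitz functions. Then $\omega_\eps(\vartheta_\eps u_\eps)\to\Lambda(\vartheta u)$ for tame $u_\eps\to u$.

\section{Main results}\label{s:results}

\subsection{Normal approximation on networks}

\begin{theorem}[Berry--Esseen bound, \S\ref{s:BE}]\label{t:BE}
There is a constant $C$, depending only on $K$, with the following property. For every network, every $t\ge0$ and every $f\colon V\to\R$ such that $Y=\ip f{\bar\eta_t}$ has positive variance,
\[
\sup_{z\in\R}\Big|\PP\big(Y\le z\sqrt{\Var Y}\big)-\Phi(z)\Big|\le\frac{C\,\|f\|_\infty}{\sqrt{\Var Y}}.
\]
\end{theorem}

The order is optimal. For $f=1$, the variable $Y$ takes values in a translate of $\Z$, so the left side is at least $c/\sqrt{\Var Y}$ when $\Var Y\ge1$. For $\cY^\eps_t(f)$ with positive limiting variance, the bound is $O(\eps^{d/2})$. The comparison is with the Gaussian of the same variance; we claim no rate for the convergence of the variance itself.

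\subsection{Tightness and Gaussianity in arbitrary domains}
Let $\mathbb H$ be a separable Hilbert space. Call a bounded H\"older continuous map $\bff\colon\R^d\to\mathbb H$ an \emph{observable} if either $\bff=0$ outside $\Omega$, or
\begin{equation}\label{e:mink}
|\{x:\dist(x,\partial\Omega)\le\delta\}|\le C\delta^a\quad\text{for some $a>0$ and all $\delta\in(0,1)$.}
\end{equation}
Let $H^{-q}(\Omega)$ be the dual of the closure of $C_c^\infty(\Omega)$ in $H^q(\R^d)$. By the Sobolev embedding, $x\mapsto\delta_x\in H^{-q}(\Omega)$ is an observable for every $q>d/2$ and every $\Omega$. For this observable $\cY^\eps_t(\bff)$ is the field itself. Under \eqref{e:mink}, the same is true with $H^{-q}(\R^d)$.

\begin{theorem}[\S\ref{s:tight}]\label{t:tight}
Consider any lattice approximation of a bounded domain and any $\beta\in\R$.
\begin{itemize}
\item[(i)] If $Y=\sum_{i=1}^n\cY^\eps_{t_i}(f_i)$ with $\|f_i\|_\infty\le1$, and $F\in C^3_b(\R)$, then, uniformly in the $t_i$,
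\[
\big|\E F(Y)-\E F(\sqrt{\Var Y}Z)\big|\le C_n\,\eps^{d/2}\big(\|F''\|_\infty+\|F'''\|_\infty\big).
\]
\item[(ii)] For every observable $\bff$ and $T>0$, the processes $\cY^\eps(\bff)$ are tight in $D([0,T];\mathbb H)$. Every limit point is a continuous centered Gaussian process.
\end{itemize}
\end{theorem}

The range $q>d/2$ is optimal. At equilibrium the limiting field at a fixed time is a multiple of white noise, which does not belong to $H^{-d/2}(\Omega)$.

\subsection{Identification of the limit}\label{ss:limit}
Assume admissibility. Let $\cB^\beta=\cB\cap H^1_0(\Omega)$ if $\beta<1$, and $\cB^\beta=\cB$ otherwise. The form
\[
\cE(u,v)=\int_\Omega\nabla u\cdot\nabla v+\one_{\beta=1}\Lambda(uv),\qquad u,v\in\cB^\beta,
\]
is closable in $L^2(\Omega)$ by Lemma~\ref{l:semigroup}. Let $P_t$ be the semigroup of its closure.

For $\beta>1$, the \emph{harmonic profile} is the constant $h=\Lambda(\vartheta)/\Lambda(1)$. For $\beta\le1$ and Lipschitz $\vartheta$, it is the unique $h\in\vartheta+\cB^\beta$ with
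\begin{equation}\label{e:h}
\int_\Omega\nabla h\cdot\nabla u+\one_{\beta=1}\Lambda((h-\vartheta)u)=0,\qquad u\in\cB^\beta.
\end{equation}
For continuous $\vartheta$ it is defined by uniform approximation (Lemma~\ref{l:harmonic}).

For local Gibbs initial laws we assume $\rho_0^\eps\to\rho_0$, and set $\rho_t=h+P_t(\rho_0-h)$. In the stationary case $\rho_t=h$. Define
\[
\cN_\rho(u)=2\int_\Omega\chi(\rho)|\nabla u|^2+\one_{\beta=1}\Lambda\big((\rho+\vartheta+2\sigma\rho\vartheta)u^2\big),
\]
and, for $f\in L^\infty(\Omega)$,
\begin{equation}\label{e:v}
v_t(f)=\begin{cases}
\int_\Omega\chi(\rho_0)(P_tf)^2+\int_0^t\cN_{\rho_s}(P_{t-s}f)\,ds&\text{local Gibbs},\\[3pt]
\int_0^\infty\cN_h(P_sf)\,ds&\text{SNS},\ \beta\le1,\\[3pt]
\chi(h)\int_\Omega f^2&\text{SNS},\ \beta>1.
\end{cases}
\end{equation}
We write $v_t(f,g)$ for the associated bilinear form.

\begin{theorem}[Non-equilibrium fluctuations, \S\ref{s:limit}]\label{t:limit}
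Let the approximation be admissible for $\beta$. Then $\rho^\eps_t\to\rho_t$ for all $t$. The finite-dimensional distributions of $(\cY_t^\eps(f))_{t\ge0,f\in C_b(\Omega)}$ converge to those of the centered Gaussian family with
\[
\E[\cY_t(f)\cY_s(g)]=v_s(P_{t-s}f,g),\qquad s\le t.
\]
Moreover, $\cY^\eps(\bff)$ converges in law in $D([0,T];\mathbb H)$ for every observable $\bff$. In particular, $\cY^\eps\Rightarrow\cY$ in $D([0,T];H^{-q}(\Omega))$ for every $q>d/2$.
\end{theorem}

\subsection{The domains covered}
We say that $\Omega$ has \emph{continuous boundary} if, near each boundary point, it is the subgraph of a continuous function in some orthonormal coordinates.

\begin{theorem}[\S\ref{s:domains}]\label{t:domains}
The following approximations are admissible.
\begin{itemize}
\item[(a)] \emph{Any bounded domain, any $\beta\in\R$.} Take $\Omega_\eps^{\rm cube}$ and $\omega_\eps=\eps^d\sum_{x\in\Omega_\eps}{\rm hm}_\eps^x$, where ${\rm hm}^x_\eps$ is the hitting distribution of $\partial\Omega_\eps$ for simple random walk started at $x$.
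\item[(b)] \emph{Any bounded domain, $\beta\le0$.} Take $\Omega_\eps^{\rm cube}$ and weights $\alpha_\eps\ge c>0$.
\item[(c)] \emph{Continuous boundary, $\beta<1$.} Take $\Omega_\eps^{\rm grid}$ and weights $\alpha_\eps\ge c>0$.
\item[(d)] \emph{Continuous boundary, $\beta\ge1$.} Assume that $\Haus(\partial\Omega)<\infty$, and that $\partial\Omega$ is locally Lipschitz outside a closed set $S$ with $\Haus(S)=0$. Take $\Omega_\eps^{\rm grid}$ and weights that are uniformly bounded outside each neighborhood of $S$, with $\omega_\eps\to\Haus|_{\partial\Omega}$ weakly. Then $\Lambda(u)=\int_{\partial\Omega}u\,d\Haus$.
\end{itemize}
\end{theorem}

Parts (c) and (d) contain the setting of \cite{DPS}. Let $\mathcal S^\partial(\Omega)$ be the nuclear space of test functions of \cite[Prop.~3.12]{DPS}.

\begin{corollary}\label{c:DPS}
The convergence in \cite[Thm.~3.13]{DPS} holds in law in $D([0,T];\mathcal S^\partial(\Omega)')$, and in $D([0,T];H^{-q}(\R^d))$ for every $q>d/2$.
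\end{corollary}

\section{Auxiliary results}\label{s:aux}

Here and in \S\ref{s:BE} we work on a fixed network. Unless stated otherwise, the initial law is local Gibbs. The number of particles is dominated by a linear birth process, so all local martingales below are martingales.

\subsection{One and two dual particles}
Write $\nabla_{xy}g=g(y)-g(x)$ and $Ag(x)=\sum_{y\in\overline V}c_{xy}\nabla_{xy}g$ for $x\in V$. In this section and the next, $P_t$ is the symmetric sub-Markov semigroup generated by $A$ on functions vanishing on $V^*$. Since $\cL\eta(x)=A\eta(x)$, we have $\partial_t\rho_t=A\rho_t$ and $0\le\rho_t\le K$.

The total jump rate across an edge $\{x,y\}$ is $c_{xy}\cV_{xy}$, where
\[
\cV_{xy}(\eta)=\eta(x)+\eta(y)+2\sigma\eta(x)\eta(y).
\]
For $f_s=P_{t-s}f$, the process $\ip{f_s}{\bar\eta_s}$, $s\le t$, is a martingale with jumps at most $2\|f\|_\infty$. Its predictable quadratic variation at time $t$ is
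\begin{equation}\label{e:QV}
\cA_t(f)=\int_0^t\sum_{\{x,y\}}c_{xy}(\nabla_{xy}f_s)^2\,\cV_{xy}(\eta_s)\,ds.
\end{equation}
Sums over $\{x,y\}$ always run over unordered pairs in $\overline V$.

Let $m(x,u)=1+\sigma\one_{x=u\in V}$ and $\ip G{G'}_m=\sum_{V^2}mGG'$. For $(x,u)\in V^2$ with $m(x,u)>0$, set
\[
A^{(2)}G(x,u)=\sum_{y\in\overline V}\Big[c_{xy}m(y,u)\big(G(y,u)-G(x,u)\big)+c_{uy}m(x,y)\big(G(x,y)-G(x,u)\big)\Big].
\]
Values at pairs with $m=0$ play no role. On functions vanishing outside $V^2$, this operator is $m$-symmetric and generates a sub-Markov semigroup $P_t^{(2)}$. It differs from the generator $A\oplus A$ of two independent walks by $\sigma c_{xu}(G(x,x)+G(u,u)-2G(x,u))$. So the two operators agree on functions $g(x)+g(u)$, and
\begin{equation}\label{e:diff}
(A^{(2)}-A\oplus A)(g\otimes g'+g'\otimes g)=2\sigma I(g,g'),\qquad I(g,g')(x,y):=c_{xy}\nabla_{xy}g\,\nabla_{xy}g'.
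\end{equation}

Let $D=\eta\otimes\eta$, except that $D(x,x)=\eta(x)(\eta(x)-1)/2$ for $x\in V$. Two-particle duality is the identity $\cL D=A^{(2)}D$; see \cite{FRS}, or check it from \eqref{e:gen}. Put
\[
Q_s=D-\rho_s\otimes\eta-\eta\otimes\rho_s+\rho_s\otimes\rho_s,\qquad\gamma_s=I(\rho_s,\rho_s),\qquad\varphi_s=\E Q_s(\eta_s).
\]
Off the diagonal $Q_s=\bar\eta\otimes\bar\eta$, where $\bar\eta=\eta-\rho_s$, and $Q_s$ vanishes outside $V^2$. By \eqref{e:diff},
\begin{equation}\label{e:Q}
(\partial_s+\cL)Q_s=A^{(2)}Q_s+2\sigma I(\rho_s,\bar\eta)+\sigma\gamma_s.
\end{equation}
Taking expectations gives
\begin{equation}\label{e:phi}
\partial_s\varphi_s=A^{(2)}\varphi_s+\sigma\gamma_s,\qquad\varphi_0=0,\qquad\text{and hence}\quad\sigma\varphi_s\ge0.
\end{equation}
Directly from the definitions,
\begin{equation}\label{e:varphi}
\Var\ip f{\eta_s}=\ip{\chi(\rho_s)}{f^2}+\ip{\varphi_s}{f\otimes f}_m.
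\end{equation}

\subsection{Weighted energy identities}
For $g$ vanishing on $V^*$, and symmetric $b$ vanishing outside $V^2$, let
\begin{align*}
\cD_s(g)&=\sum_{\{x,y\}}c_{xy}(\rho_s(x)+\rho_s(y))(\nabla_{xy}g)^2,\\
\cD^{(2)}_s(b)&=2\sum_{\{x,y\}}\sum_{u\in V}c_{xy}m(x,u)m(y,u)\big(\rho_s(x)+\rho_s(y)+2\rho_s(u)\big)\big(b(y,u)-b(x,u)\big)^2.
\end{align*}

\begin{lemma}\label{l:energy}
Let $r_s(x,u)=\rho_s(x)+\rho_s(u)$. If $g_s$ and $b_s$ are as above and differentiable in $s$, then
\begin{align*}
\tfrac d{ds}\ip{\rho_s}{g_s^2}&=2\ip{\rho_sg_s}{(\partial_s+A)g_s}+\cD_s(g_s),\\
\tfrac d{ds}\ip{r_s}{b_s^2}_m&=2\ip{r_sb_s}{(\partial_s+A^{(2)})b_s}_m+\cD_s^{(2)}(b_s).
\end{align*}
\end{lemma}

\begin{proof}
Use $\partial_s\rho=A\rho$, sum by parts, and note that on each edge
\[
2\nabla_{xy}(\rho g)\nabla_{xy}g-\nabla_{xy}\rho\,\nabla_{xy}(g^2)=(\rho(x)+\rho(y))(\nabla_{xy}g)^2.
\]
The second identity is the same computation for the two-particle chain. Indeed $\partial_sr=A^{(2)}r$, and the conductance between $(x,u)$ and $(y,u)$ is $c_{xy}m(x,u)m(y,u)$.
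\end{proof}

In particular, for $f_s=P_{t-s}f$,
\begin{equation}\label{e:energyf}
\ip{\rho_0}{f_0^2}+\int_0^t\cD_s(f_s)\,ds=\ip{\rho_t}{f^2}.
\end{equation}

\subsection{A Gaussian representation and moment bounds}

\begin{lemma}\label{l:gauss}
Let $\sigma=1$ and $t\ge0$. There are a random vector $\psi\in\mathbb C^V$ and a $\sigma$-field $\mathcal W$ such that:
\begin{itemize}
\item given $\mathcal W$, the vector $\psi$ is centered Gaussian and $\E[|\psi_x|^2\mid\mathcal W]\le K$;
\item $\eta_t$ has the law of a vector whose entries, given $\psi$, are independent Poisson variables with means $\xi_x=|\psi_x|^2$.
\end{itemize}
Doubling $(\rho_0,\vartheta)$ doubles $\xi$.
\end{lemma}

\begin{proof}
Take independent standard complex Brownian motions $W_{xy}=\overline{W_{yx}}$, one for each pair of distinct points of $V$, and $\widetilde W_x$, $x\in V$. Let $\mathsf W$ be the Hermitian matrix $(\sqrt{c_{xy}}W_{xy})$, and let $\mathcal W$ be the $\sigma$-field it generates. Start from independent circular Gaussians with $\E|\psi_x(0)|^2=\rho_0(x)$, and solve the Stratonovich equation
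\[
d\psi=i\,d\mathsf W\circ\psi-\tfrac12\diag(\kappa)\psi\,ds+\diag(\sqrt{\kappa\vartheta})\,d\widetilde W.
\]
Let $U_s$ be the fundamental matrix of the homogeneous equation. Given $\mathcal W$, the vector $\psi(t)$ is centered Gaussian with covariance
\[
\Gamma=U_t\Big(\diag(\rho_0)+\int_0^tU_s^{-1}\diag(\kappa\vartheta)(U_s^{-1})^*\,ds\Big)U_t^*.
\]
Since $\mathsf W$ is Hermitian, $d\big(U_s^{-1}(U_s^{-1})^*\big)=U_s^{-1}\diag(\kappa)(U_s^{-1})^*ds$. As $\rho_0,\vartheta\le K$, this gives $\Gamma\le K\,\mathrm{Id}$.

By It\^o's formula, $\xi=|\psi|^2$ is a diffusion with generator
\[
\sum_{\{x,y\}\subset V}c_{xy}\big[\xi_x\xi_y(\partial_x-\partial_y)^2-(\xi_x-\xi_y)(\partial_x-\partial_y)\big]+\sum_{x\in V}\kappa_x\big[\vartheta_x\xi_x\partial_x^2+(\vartheta_x-\xi_x)\partial_x\big].
\]
This generator acts on $e^{\ip z\xi}$, and $\cL$ acts on $\prod_{x\in V}(1+z_x)^{\eta(x)}$, as the same operator in $z$:
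\[
\sum_{\{x,y\}\subset V}c_{xy}\big[(z_x-z_y)^2\partial_{z_x}\partial_{z_y}-(z_x-z_y)(\partial_{z_x}-\partial_{z_y})\big]+\sum_{x\in V}\kappa_xz_x\big[\vartheta_x+(\vartheta_xz_x-1)\partial_{z_x}\big].
\]
Compare coefficients. Up to any given order, the moments of $\xi$ and the factorial moments of $\eta$ solve the same closed system of linear differential equations. They agree at time $0$, because a geometric law is an exponential mixture of Poisson laws. The Poisson mixture has exponential tails, so its moments determine it. The last assertion follows from linearity of the equation for $\psi$.
\end{proof}

\begin{lemma}\label{l:moments}
For both models, all $t\ge0$, all integers $k\ge1$ and all distinct $x,y\in\overline V$,
\begin{gather}
\E\,\eta_t(x)^k\le C_k\,\rho_t(x),\qquad\Var\ip g{\eta_t}\le C\ip{\rho_t}{g^2},\label{e:mom}\\
\E\big[\cV_{xy}(\eta_t)\ip g{\bar\eta_t}^2\big]\le C\ip{\rho_t}{g^2}\qquad\text{if }g(x)=g(y)=0.\label{e:tilt}
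\end{gather}
\end{lemma}

\begin{proof}
The first bound is trivial for SEP, and follows from Lemma~\ref{l:gauss} for SIP. It implies $\E\cV_{xy}(\eta_s)\le C(\rho_s(x)+\rho_s(y))$. Since
\begin{equation}\label{e:varmart}
\Var\ip g{\eta_t}=\ip{\chi(\rho_0)}{(P_tg)^2}+\E\cA_t(g),
\end{equation}
the second bound follows from \eqref{e:energyf}.

For SEP, \eqref{e:tilt} holds because $\cV_{xy}\le1$. For SIP, the two factors are independent given $\psi$, and
\[
\E\big[\ip g{\bar\eta_t}^2\mid\psi\big]=\ip g{\xi-\rho_t}^2+\ip{g^2}\xi
\]
is a sum of squares of real polynomials $p$ of degree at most two in $\psi$. Gaussian hypercontractivity \cite[Ch.~5]{Jan} gives $\E[p^4\mid\mathcal W]\le C\,\E[p^2\mid\mathcal W]^2$ with an absolute constant. Also $\E[\cV_{xy}^2\mid\mathcal W]\le C$. By the conditional Cauchy--Schwarz inequality, the left side of \eqref{e:tilt} is at most $C\Var\ip g{\eta_t}$.
\end{proof}

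\begin{remark}[Passing to the SNS]\label{r:stat}
Start from the local Gibbs law with profile $h$, so that $\rho_t\equiv h$. As $t\to\infty$, the law of $\eta_{t+\cdot}$ converges in total variation to that of the stationary process. By \eqref{e:mom}, moments converge too. Our bounds do not depend on time, so they all extend to the stationary process. For that process, \eqref{e:varphi} holds with $\sigma\varphi=\int_0^\infty P^{(2)}_s\gamma\,ds$, where $\gamma=I(h,h)$.
\end{remark}

\section{Proof of Theorem~\ref{t:BE}}\label{s:BE}

\subsection{Concentration of the quadratic variation}

\begin{proposition}\label{p:QV}
On every network, $\Var\cA_t(f)\le C\|f\|_\infty^2\ip{\rho_t}{f^2}$.
\end{proposition}

\begin{proof}
Assume $\|f\|_\infty=1$, and set $N=\ip{\rho_t}{f^2}$, $f_s=P_{t-s}f$ and $w_s=I(f_s,f_s)$. We often omit the index $s$. Expanding $\cV_{xy}$ around $\rho$ shows that the integrand of \eqref{e:QV} equals, up to a deterministic term,
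\begin{equation}\label{e:integrand}
\ip j{\bar\eta}+\sigma\ip wQ_m,\qquad j(x)=\sum_{y\in\overline V}w(x,y)(1+2\sigma\rho(y)).
\end{equation}
Define $b$ and then $a$, vanishing outside $V^2$ and $V$ respectively, by
\[
(\partial_s+A^{(2)})b=-w,\quad b_t=0;\qquad\quad(\partial_s+A)a=-j-\ell,\quad a_t=0,
\]
where $\ell$ is given by $\ip\ell g=2\ip b{I(\rho,g)}_m$ for all $g$. Let
\[
\Psi_s(\eta)=\ip{a_s}{\bar\eta}+\sigma\ip{b_s}{Q_s}_m.
\]
By \eqref{e:Q}, the sum of $(\partial_s+\cL)\Psi_s$ and \eqref{e:integrand} is deterministic. Since $\Psi_t=0$ and $\E\Psi_0(\eta_0)=0$, Dynkin's formula gives
\begin{equation}\label{e:dynkin}
\Var\cA_t(f)=\E\Psi_0^2+\int_0^t\sum_{x,y\in\overline V}c_{xy}\,\E\Big[\eta_s(x)(1+\sigma\eta_s(y))\big(\Psi_s(\eta_s^{x,y})-\Psi_s(\eta_s)\big)^2\Big]ds.
\end{equation}

\emph{Step 1: bounds on $b$.} We have $b\ge0$ because $w\ge0$. By \eqref{e:diff}, $(\partial_s+A^{(2)})(f_s\otimes f_s)=\sigma w$. Hence $\sigma b_s=P^{(2)}_{t-s}(f\otimes f)-f_s\otimes f_s$, and so $0\le b\le2$. Lemma~\ref{l:energy} and \eqref{e:energyf} yield
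\begin{equation}\label{e:b1}
\ip{r_0}{b_0^2}_m+\int_0^t\cD^{(2)}(b)\,ds=2\int_0^t\ip{rb}w_m\,ds\le8N.
\end{equation}
By \eqref{e:phi}, the derivative of $\ip b\varphi_m$ is $\sigma\ip b\gamma_m-\ip w\varphi_m$, and $\ip b\varphi_m$ vanishes at $s=0$ and at $s=t$. Also $|\varphi|\le Cr$ by \eqref{e:mom}. Therefore
\begin{equation}\label{e:b2}
\int_0^t\ip b\gamma_m\,ds=\int_0^t\ip w{|\varphi|}_m\,ds\le CN.
\end{equation}

\emph{Step 2: $a$ is bounded.} For a time-dependent function $g$, write $(\cG g)_s=\int_s^tP_{u-s}g_u\,du$. Let $\bar w(x)=\sum_{y\in\overline V}w(x,y)$. Since $(\partial_s+A)f_s^2=\bar w$, we have $\cG\bar w=P_{t-s}f^2-f_s^2\le1$.

Define the positive operator $Bg(x)=2\sum_{u\in V}m(x,u)b(x,u)g(u)$. For a test function $g$, put $G=g\otimes\rho+\rho\otimes g$, so that $\ip{B\rho}g=\ip bG_m$. Then
\[
\ip{(\partial_s+A)(B\rho)}g=\ip{\partial_sb}G_m+\ip b{(A\oplus A)G}_m.
\]
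By \eqref{e:diff}, the last term is $\ip b{A^{(2)}G}_m-\sigma\ip\ell g$. Since $\rho=\vartheta$ on $V^*$, summation by parts gives $\ip b{A^{(2)}G}_m=\ip{A^{(2)}b}G_m+\ip{B(\kappa\vartheta)}g$. Thus
\begin{equation}\label{e:B}
(\partial_s+A)(B\rho)=-2\sum_{y\in V}w(\cdot,y)\rho(y)+B(\kappa\vartheta)-\sigma\ell.
\end{equation}
The term $\ell$ therefore cancels in the equation for $a-\sigma B\rho$, and we obtain
\[
a=\sigma B\rho+\cG\big[\bar w+2\sigma\vartheta\kappa f_s^2+\sigma B(\kappa\vartheta)\big].
\]
The function $b$ does not depend on $\rho$ or $\vartheta$. So \eqref{e:B} also applies with $\rho\equiv\vartheta\equiv1$, for which $\ell=0$. It gives $B1+\cG[B\kappa]\le2\cG\bar w\le2$. By positivity,
\[
|a|\le K\big(B1+\cG[B\kappa]\big)+(1+2K)\,\cG\bar w\le1+4K.
\]

\emph{Step 3: the energy of $a$.} By Step 2, $|\ip{\rho a}j|\le C\cD(f_s)$. Moreover,
\[
\ip\ell{\rho a}=\sum_{x,y\in V}c_{xy}b(x,y)\nabla_{xy}\rho\,\big[(\rho(x)+\rho(y))\nabla_{xy}a+(a(x)+a(y))\nabla_{xy}\rho\big].
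\]
As $a$, $b$ and $\rho$ are bounded, Young's inequality gives $|\ip\ell{\rho a}|\le\frac14\cD(a)+C\ip b\gamma_m$. Insert both bounds in Lemma~\ref{l:energy}, and use \eqref{e:energyf} and \eqref{e:b2}. This yields
\begin{equation}\label{e:a}
\ip{\rho_0}{a_0^2}+\int_0^t\cD(a)\,ds\le CN.
\end{equation}

\emph{Step 4: conclusion.} Under the initial law, the variables $Q_0(x,u)$ for distinct unordered pairs are orthogonal, and $\E Q_0(x,u)^2\le Cr_0(x,u)$. Hence $\E\Psi_0^2\le CN$ by \eqref{e:b1} and \eqref{e:a}. The linear part of $\Psi$ contributes at most $C\int\cD(a)\,ds$ to the integral in \eqref{e:dynkin}.

For the quadratic part, fix a jump from $x$ to $y$, and let $g(u)=b(y,u)-b(x,u)$. Up to a deterministic term,
\[
\ip bQ_m=\sum_{u,u'\in V}b(u,u')\big[\eta(u)(\eta(u')-\one_{u=u'})-2m(u,u')\rho(u)\eta(u')\big].
\]
So the jump changes $\ip bQ_m$ by
\[
2\sum_{u\in V}g(u)\zeta(u)-2\sigma b(x,y)\nabla_{xy}\rho,\qquad\zeta(u)=\eta(u)-\one_{u=x}-m(x,u)m(y,u)\rho(u).
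\]
This formula includes the cases $x\in V^*$ and $y\in V^*$.

For $u\notin\{x,y\}$ we have $\zeta(u)=\bar\eta(u)$, and we apply \eqref{e:tilt} to the sum over these $u$. Now let $u\in\{x,y\}\cap V$. For SEP, $\zeta(u)=0$ whenever the jump is allowed. For SIP, $\E[\cV_{xy}\zeta(u)^2]\le C(\rho(x)+\rho(y))$ by \eqref{e:mom}. Summing over $x$ and $y$, the quadratic part contributes at most
\[
C\int_0^t\big(\cD^{(2)}(b)+\ip{b^2}\gamma_m\big)\,ds,
\]
which is at most $CN$ by \eqref{e:b1} and \eqref{e:b2}.
\end{proof}

\subsection{Smooth test functions}

\begin{proposition}\label{p:smooth}
Let $Y=\sum_{i=1}^n\ip{f_i}{\bar\eta_{t_i}}$ with $\|f_i\|_\infty\le1$, and let $N=\max_i\ip{\rho_{t_i}}{f_i^2}$. For $F\in C_b^3(\R)$,
\[
\big|\E F(Y)-\E F(\sqrt{\Var Y}Z)\big|\le C_n\big(\|F''\|_\infty\sqrt N+\|F'''\|_\infty N\big).
\]
\end{proposition}

\begin{proof}
Order the times as $0=t_0\le t_1\le\dots\le t_n=t$. Let $M_s$ be the conditional expectation of $Y$ given the path up to time $s$. Its jumps are at most $2n$. With $g_k=\sum_{i\ge k}P_{t_i-t_k}f_i$, its predictable quadratic variation is
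\[
\langle M\rangle_t=\sum_{k=1}^n\big(\cA_{t_k}(g_k)-\cA_{t_{k-1}}(P_{t_k-t_{k-1}}g_k)\big).
\]
Lemma~\ref{l:energy} shows that $\ip{\rho_s}{(P_{t_i-s}f_i)^2}\le N$ for $s\le t_i$. Hence $v:=\E\langle M\rangle_t\le C_nN$, and $\Var\langle M\rangle_t\le C_nN$ by Proposition~\ref{p:QV}.

The rest is the classical Lindeberg argument for martingales. Let $U(\lambda,y)=\E F(y+\sqrt{v-\lambda}\,Z)$ for $0\le\lambda\le v$, and let $\tau=t\wedge\inf\{s:\langle M\rangle_s\ge v\}$. The process $\langle M\rangle$ is continuous, and $\partial_\lambda U+\frac12\partial_y^2U=0$. Dynkin's and Taylor's formulas therefore give
\[
|\E U(\langle M\rangle_\tau,M_\tau)-\E U(0,M_0)|\le C_n\|F'''\|_\infty v.
\]
Second-order expansions, with optional stopping in the second line, give
\begin{align*}
|\E U(\langle M\rangle_\tau,M_\tau)-\E F(M_\tau)|&\le\tfrac12\|F''\|_\infty\E(v-\langle M\rangle_t)^+,\\
|\E F(M_t)-\E F(M_\tau)|&\le\tfrac12\|F''\|_\infty\E(\langle M\rangle_t-v)^+.
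\end{align*}
Both right sides are at most $C_n\|F''\|_\infty\sqrt N$. Finally, $M_0$ is a sum of independent centered variables whose third absolute moments add up to at most $C_nN$. Replacing them one at a time by Gaussians changes $\E U(0,M_0)$ by at most $C_n\|F'''\|_\infty N$. Since $\Var Y=\Var M_0+v$, the claim follows.
\end{proof}

By Remark~\ref{r:stat}, Proposition~\ref{p:smooth} also holds at stationarity, and it suffices to prove Theorem~\ref{t:BE} for local Gibbs laws.

\subsection{Proof of Theorem~\ref{t:BE}: inclusion}
Let $\|f\|_\infty=1$ and $N=\ip{\rho_t}{f^2}$. Since $\Var Y\le CN$, it suffices to prove the bound $C/\sqrt N$, and we may assume $N\ge1$.

Let $\eta'$ be the SIP at time $t$ with data $(2\rho_0,2\vartheta)$. By Lemma~\ref{l:gauss}, we may realize $\eta_t$ by keeping each particle of $\eta'$ independently with probability $1/2$. Then
\[
Y=\tfrac12Y'+X,\qquad Y'=\ip f{\eta'-2\rho_t}.
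\]
Given $\eta'$, the variable $X$ is a sum of independent centered terms bounded by $1/2$, with total variance $\Sigma=\frac14\ip{f^2}{\eta'}$. We have $\E\Sigma=N/2$, and $\Var\Sigma\le CN$ by \eqref{e:mom}. Thus $\PP(\Sigma<N/4)\le C/N$. On $\{\Sigma\ge N/4\}$, the classical Berry--Esseen theorem gives
\[
\sup_z\big|\PP(X\le z\mid\eta')-\Phi\big(z/\sqrt{N/2}\big)\big|\le\frac C{\sqrt N}+\frac{C\,|\Sigma-N/2|}N.
\]
Therefore, uniformly in $z$,
\[
\PP(Y\le z)=\E F(Y')+O(N^{-1/2}),\qquad F(y)=\Phi\Big(\frac{z-y/2}{\sqrt{N/2}}\Big).
\]
Here $\|F''\|_\infty\le C/N$ and $\|F'''\|_\infty\le CN^{-3/2}$. By Proposition~\ref{p:smooth}, with $2K$ in place of $K$, replacing $Y'$ by $\sqrt{\Var Y'}Z$ costs $O(N^{-1/2})$. The resulting expectation is $\Phi(z/\sqrt{\Var Y})$, because $\Var Y=\frac14\Var Y'+N/2$. \qed

\subsection{Proof of Theorem~\ref{t:BE}: exclusion}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We use three known facts.
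\begin{itemize}
\item[(1)] The class of laws on the sets $\{0,1\}^n$ with stable generating polynomial is closed under products, marginals and limits. It is also closed under exchanging two given coordinates with a given probability \cite[Thm.~4.20]{BBL}.
\item[(2)] The homogenization of a stable polynomial with non-negative coefficients is stable \cite[Thm.~4.5]{BBL}.
\item[(3)] Let $X$ take values in $\{0,\dots,n\}$, and suppose that all roots of $\E z^X$ satisfy $|\arg z|\ge\delta$. Then the Kolmogorov distance between the standardized $X$ and $Z$ is at most $C/(\delta\sqrt{\Var X})$, with $C$ absolute \cite[Thm.~1.4]{MS}.
\end{itemize}
Running a single edge of $V$ for a fixed time is a random exchange. Running a single reservoir amounts to adjoining an independent Bernoulli coordinate, performing a random exchange, and taking a marginal. By (1) and Trotter's formula, $p(z)=\E\prod_{x\in V}z_x^{\eta_t(x)}$ is stable. By (2) and homogeneity, its homogenization has no zero with all variables in the open right half-plane. So the same is true of $p$.

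If $f$ is integer-valued, it follows that $\E z^{\ip f{\eta_t}}\ne0$ for $z\neq0$ with $|\arg z|<\pi/(2\|f\|_\infty)$. Apply (3) to $\ip f{\eta_t}$ minus its essential minimum. The bound extends to rational $f$ by scaling, and to real $f$ by approximation. \qed

\section{Proof of Theorem~\ref{t:tight}}\label{s:tight}

From now on the discrete objects carry the index $\eps$ where confusion is possible, and constants are independent of $\eps$. Part (i) is Proposition~\ref{p:smooth} applied to $F(\eps^{d/2}\cdot)$, since $N\le C\eps^{-d}$. The variances are bounded by \eqref{e:mom}, so (i) implies that limit points are centered Gaussian. It remains to prove tightness and continuity.

\emph{Step 1: moments.} Let $X$ be an increasing process with $X_0=0$, jumps at most $J$, and compensator $\widetilde X$. For $p\ge1$ we have $\E X_t^p\le p\,\E[(X_t+J)^{p-1}\widetilde X_t]$. By H\"older's inequality,
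\begin{equation}\label{e:comp}
\|X_t\|_{L^p}\le C_p(\|\widetilde X_t\|_{L^p}+J).
\end{equation}
Let $p\ge2$ and consider the $\mathbb H$-valued martingale $M_s=\ip{P^\eps_{t-s}\bff}{\bar\eta_s}$. Apply the Burkholder--Davis--Gundy inequality in $\mathbb H$, and then \eqref{e:comp} to the quadratic variation. The variables $\cV_{xy}$ have bounded moments, so Minkowski's inequality in \eqref{e:QV} gives
\[
\eps^{d/2}\|M_t-M_s\|_{L^p}\le C_p\big(e_\eps(t-s)^{1/2}+\eps^{d/2}\|\bff\|_\infty\big),\qquad e_\eps(\tau):=\eps^d\ip\bff{(1-P^\eps_\tau)\bff}.
\]
Here products of vectors are inner products in $\mathbb H$, and we used $\int_0^\tau\cE_\eps(P^\eps_u\bff)\,du=\frac12e_\eps(2\tau)\le e_\eps(\tau)$.

Take $s=0$ and use the Marcinkiewicz--Zygmund inequality for $M_0$. This gives $\|\cY_t^\eps(\mathbf g)\|_{L^p}\le C_p\|\mathbf g\|_{L^2}$ for every $\mathbf g\colon\Omega_\eps\to\mathbb H$, and Remark~\ref{r:stat} extends the bound to the SNS. Apply it to $\mathbf g=(P^\eps_{t-s}-1)\bff$, for which $\|\mathbf g\|_{L^2}^2\le e_\eps(t-s)$. We obtain
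\begin{equation}\label{e:incr}
\|\cY^\eps_t(\bff)-\cY^\eps_s(\bff)\|_{L^p}\le C_p\big(e_\eps(t-s)^{1/2}+\eps^{d/2}\big).
\end{equation}

\emph{Step 2: a bound on $e_\eps$.} For $\delta\ge C\eps$, let $\mathbf g$ be a mollification at scale $\delta$ of $\bff\,\one_{\dist(\cdot,\Omega^c)>2\delta}$. It is $C/\delta$-Lipschitz and vanishes on $\partial\Omega_\eps$. Thus $\cE_\eps(\mathbf g)\le C\delta^{-2}$, whatever the reservoir rates. In both cases of the definition of an observable, $\eps^d\sum_{\Omega_\eps}|\bff-\mathbf g|^2\le C\delta^{a'}$ for some $a'>0$. Hence $e_\eps(\tau)\le C(\delta^{a'}+\tau\delta^{-2})$. Choose $\delta=\tau^{1/4}+C\eps$. The right side of \eqref{e:incr} is then at most $C_p(|t-s|^\theta+\eps^\theta)$ on $[0,T]$, where $\theta>0$ does not depend on $p$.

\emph{Step 3: short times.} Choose $L\ge1$ with $\sum_{\{x,y\}}c_{xy}\le\eps^{-L}$, and divide time into intervals of length $\eps^L$. By \eqref{e:comp}, the number of jumps in one interval is bounded in every $L^p$. The centering $\ip\bff{\rho_t}$ varies by at most $C$ over an interval. Let $\widetilde\cY^\eps$ be the linear interpolation of $\cY^\eps(\bff)$ on this grid. Then
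\[
\Big\|\sup_{t\le T}|\cY_t^\eps(\bff)-\widetilde\cY_t^\eps|\Big\|_{L^p}\le C_p\,\eps^{d/2-L/p},
\]
which tends to zero for large $p$.

By Step 2, $\|\widetilde\cY_t^\eps-\widetilde\cY_s^\eps\|_{L^p}\le C_p|t-s|^{\theta'}$ for some $\theta'>0$ independent of $p$. Kolmogorov's criterion with $p>1/\theta'$ gives a modulus of continuity, in probability, that is uniform in $\eps$.

Finally, let $\pi_k$ be finite-rank projections increasing to the identity of $\mathbb H$. Since $\bff(\overline\Omega)$ is compact,
\[
\sup_{\eps,t}\E|(1-\pi_k)\widetilde\cY^\eps_t|^2\le C\sup_{\overline\Omega}|(1-\pi_k)\bff|^2\longrightarrow0.
\]
So the one-time marginals are tight, and $\widetilde\cY^\eps$ is tight in $C([0,T];\mathbb H)$. \qed

\section{Proof of Theorem~\ref{t:limit}}\label{s:limit}

\subsection{Semigroups and harmonic profiles}
Every tame sequence has a subsequence along which
\begin{equation}\label{e:compact}
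u_\eps\to u\in\cB,\qquad\nabla^\eps u_\eps\rightharpoonup\nabla u\quad\text{weakly in }L^2(\R^d).
\end{equation}
Indeed, the Kolmogorov--Riesz criterion applies on compact subsets of $\Omega$. Outside a large compact subset, the functions are bounded and their supports have small measure, by Definition~\ref{d:approx}. The gradient is identified by testing against $C_c^\infty(\Omega)$.

The next lemma is an instance of Mosco convergence; compare \cite{KS} and \cite{DPS}.

\begin{lemma}\label{l:semigroup}
The form $\cE$ is closable. Let $f_\eps\to f$ be uniformly bounded, let $t>0$, and put $u_\eps=P^\eps_tf_\eps$ and $u=P_tf$. Then $(u_\eps)$ is tame, $u\in\cB^\beta$, and
\[
u_\eps\to u,\qquad\nabla^\eps u_\eps\to\nabla u,\qquad\eps^{\beta-1}\omega_\eps(u_\eps^2)\to\one_{\beta=1}\Lambda(u^2).
\]
\end{lemma}

\begin{proof}
We first record two properties.

(i) Each $g\in\cB^\beta$ is the limit of a sequence with $\cE_\eps(g_\eps)\to\cE(g)$. For $\beta\ge1$ use (R) and (T). For $\beta<1$ approximate $g$ by functions in $C_c^\infty(\Omega)$.

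(ii) If $g_\eps\to g\in L^\infty$ and $\liminf\cE_\eps(g_\eps)<\infty$, then $g\in\cB^\beta$ and $\cE(g)\le\liminf\cE_\eps(g_\eps)$. To see this, truncate $g_\eps$ at $\pm\|g\|_\infty$, which does not increase $\cE_\eps$. Then use \eqref{e:compact} with (D) or (T).

By (i), (ii) and a diagonal argument, $\cE$ is $L^2$-lower semicontinuous on $\cB^\beta$. It is therefore closable.

The resolvent $g_\eps=(1-A_\eps)^{-1}f_\eps$ is tame and minimizes $\cE_\eps(g)+\|g-f_\eps\|_{L^2}^2$. By (i) and (ii), each of its limit points minimizes $\cE(g)+\|g-f\|_{L^2}^2$ over the core $\cB^\beta$. So the resolvents converge, and by iteration so do their powers. By Weierstrass approximation, the same holds for every continuous function of the generators that vanishes at infinity. Taking $e^{-t\lambda}$ and $\lambda e^{-2t\lambda}$ gives $u_\eps\to u$ and $\cE_\eps(u_\eps)\to\cE(u)$.

The lower limit of each of the two terms of $\cE_\eps(u_\eps)$ is at least the corresponding term of $\cE(u)$. Hence both terms converge, and the weak convergence of the gradients is strong.
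\end{proof}

Let $\mathsf G_\eps=\int_0^\infty P^\eps_s\,ds$ and $H_\eps\theta=\mathsf G_\eps(\kappa\theta)$. Thus $H_\eps\theta$ is the harmonic function with reservoir values $\theta$, and $h_\eps=H_\eps\vartheta_\eps$. It satisfies $\|H_\eps\theta\|_\infty\le\max_{\partial\Omega_\eps}|\theta|$, and it minimizes
\begin{equation}\label{e:min}
u\longmapsto\|\nabla^\eps u\|_{L^2}^2+\eps^{\beta-1}\omega_\eps((u-\theta)^2).
\end{equation}

\begin{lemma}\label{l:harmonic}
The profile $h$ is well defined and $h_\eps\to h$. If $\beta\ge1$, then $(h_\eps)$ is tame. If $\beta>1$, and $\theta_\eps$ is uniformly bounded with $\omega_\eps(\theta_\eps)\to k\Lambda(1)$, then $H_\eps\theta_\eps\to k$.
\end{lemma}

\begin{proof}
Comparison with $u=0$ in \eqref{e:min} gives $\|\nabla^\eps H_\eps\theta_\eps\|_{L^2}^2\le C\eps^{\beta-1}$ when $\beta\ge1$. This proves tameness. If $\beta>1$, all limit points are constants. Varying \eqref{e:min} by a constant gives $\omega_\eps(H_\eps\theta_\eps)=\omega_\eps(\theta_\eps)$, so (T) identifies the constant as $k$.

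Let $\beta\le1$, and let $\vartheta$ be Lipschitz. Comparison with $u=\vartheta$ shows that $H_\eps\vartheta-\vartheta$ is tame and has bounded energy $\cE_\eps$. So every limit point of $H_\eps\vartheta$ lies in $\vartheta+\cB^\beta$. Test the Euler--Lagrange equation of \eqref{e:min} against $C_c^\infty(\Omega)$ if $\beta<1$, and against the sequences in (R) if $\beta=1$. In the limit we get \eqref{e:h}. Its solution is unique, because $\cE$ has trivial kernel. By the maximum principle, the result extends to continuous $\vartheta$ and to the data $\vartheta_\eps$.
\end{proof}

It follows that $\rho^\eps_t=h_\eps+P^\eps_t(\rho_0^\eps-h_\eps)\to\rho_t$. This sequence is tame if $\beta\ge1$ and $t>0$.

\subsection{Correlations of neighboring sites}

\begin{lemma}\label{l:neighbor}
For every $t>0$,
\[
\int_0^t\eps^d\sum_{x,y\in\Omega_\eps,\ |x-y|=\eps}\varphi_s(x,y)^2\,ds\longrightarrow0.
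\]
\end{lemma}

\begin{proof}
The function $\varphi_s$ is bounded and has constant sign. By \eqref{e:varphi} with $f=1$ and by \eqref{e:mom},
\[
\ip{\varphi_s}{\varphi_s}_m\le C\,|\ip{\varphi_s}1_m|\le C\eps^{-d}.
\]
Let $\cE^{(2)}(\varphi)=-\ip\varphi{A^{(2)}\varphi}_m$. Test \eqref{e:phi}, or its stationary version, against $\varphi_s$. This gives
\[
\eps^{d+2}\int_0^t\cE^{(2)}(\varphi_s)\,ds\le C\int_0^t\eps^d\sum_{x,y\in\Omega_\eps,\ |x-y|=\eps}(\rho^\eps_s(x)-\rho_s^\eps(y))^2\,ds.
\]
The right side tends to zero, because $\rho^\eps_s$ is bounded and converges in $L^2$.

Fix a compact set $\Omega'\subset\Omega$, a lattice direction $e$ and an integer $n$. For $x\in\Omega'\cap\eps\Z^d$ and small $\eps$, put $z_k=\varphi_s(x,x+k\eps e)$, $1\le k\le n$. Then
\[
z_1^2\le\frac2n\sum_{k=1}^nz_k^2+2n\sum_{k=1}^{n-1}(z_{k+1}-z_k)^2.
\]
Summing over $x$ gives
\[
\eps^d\sum_{x\in\Omega'\cap\eps\Z^d}\varphi_s(x,x+\eps e)^2\le\frac Cn+Cn\,\eps^{d+2}\cE^{(2)}(\varphi_s).
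\]
Integrate in $s$, let $\eps\to0$, then $n\to\infty$, and finally let $\Omega'$ increase to $\Omega$.
\end{proof}

\subsection{Convergence of the covariances}
By Theorem~\ref{t:tight}, it suffices to identify the covariances. For $s\le t$, the Markov property gives $\E[\cY^\eps_t(f)\cY^\eps_s(g)]=\E[\cY^\eps_s(P^\eps_{t-s}f)\cY^\eps_s(g)]$. By Lemma~\ref{l:semigroup} and polarization, we need only show that $\Var\cY_t^\eps(f_\eps)\to v_t(f)$ for uniformly bounded $f_\eps\to f$. Put $u^\eps_r=P_r^\eps f_\eps$ and $u_r=P_rf$.

\emph{Local Gibbs laws.} By \eqref{e:varmart},
\[
\Var\cY_t^\eps(f_\eps)=\int\chi(\rho^\eps_0)(u_t^\eps)^2+\int_0^t\cN^\eps_s(u^\eps_{t-s})\,ds,
\]
where
\[
\cN_s^\eps(u)=\eps^d\sum_{x,i}\E\cV_{x,x+\eps e_i}(\eta_s)\,(\nabla_i^\eps u(x))^2+\eps^{\beta-1}\omega_\eps\big((\rho^\eps_s+\vartheta_\eps+2\sigma\rho_s^\eps\vartheta_\eps)u^2\big).
\]
For neighbors $x,y\in\Omega_\eps$,
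\[
\E\cV_{xy}(\eta_s)=\rho^\eps_s(x)+\rho^\eps_s(y)+2\sigma\rho^\eps_s(x)\rho^\eps_s(y)+2\sigma\varphi_s(x,y).
\]
This coefficient is bounded. By Lemma~\ref{l:neighbor}, it converges to $2\chi(\rho_s)$ in measure on $[0,t]\times\Omega$. The gradients converge strongly by Lemma~\ref{l:semigroup}. The boundary term tends to zero by the same lemma if $\beta\ne1$, and converges by (T) if $\beta=1$. Thus $\cN^\eps_s(u^\eps_{t-s})\to\cN_{\rho_s}(u_{t-s})$ in measure in $s$.

Moreover, $0\le\cN^\eps_s(u_r^\eps)\le C\cE_\eps(u^\eps_r)$. The dominating functions converge pointwise, and so do their integrals:
\begin{equation}\label{e:total}
2\int_0^t\cE_\eps(u_r^\eps)\,dr=\|f_\eps\|^2_{L^2}-\|u^\eps_t\|^2_{L^2}\longrightarrow\|f\|_{L^2}^2-\|u_t\|_{L^2}^2=2\int_0^t\cE(u_r)\,dr.
\end{equation}
The generalized dominated convergence theorem gives the first line of \eqref{e:v}.

\emph{SNS, Dirichlet and Robin regimes.} Letting $t\to\infty$ in the martingale representation shows that the variance is $\int_0^\infty\cN^\eps_0(u_r^\eps)\,dr$. An element of the kernel of the closed form is a constant, and for $\beta\le1$ this constant must be zero. Hence $u_t\to0$ as $t\to\infty$, and \eqref{e:total} holds with $t=\infty$. The preceding argument then applies on $[0,\infty)$.

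\emph{SNS, Neumann regime.} By \eqref{e:varphi}, it suffices to show that $\eps^d\ip{|\varphi|}1_m\to0$. The function $\frac12(P^\eps_s1(x)+P^\eps_s1(y))$ solves the two-particle heat equation, with initial value $1$ and non-negative boundary values. It therefore dominates $P_s^{(2)}1(x,y)$. Put $\bar\gamma(x)=\sum_{y\in V}\gamma(x,y)$. By Remark~\ref{r:stat} and symmetry,
\[
\ip{|\varphi|}1_m=\int_0^\infty\ip\gamma{P_s^{(2)}1}_m\,ds\le\ip1{\mathsf G_\eps\bar\gamma}.
\]
Recall that $h_\eps=\vartheta_\eps$ on $V^*$. Harmonicity gives $A(h_\eps^2)=\bar\gamma+\kappa(\vartheta_\eps-h_\eps)^2$. Also $\mathsf G_\eps A(h_\eps^2)=H_\eps(\vartheta_\eps^2)-h_\eps^2$. Hence
\[
\mathsf G_\eps\bar\gamma=H_\eps(2\vartheta_\eps h_\eps-h_\eps^2)-h_\eps^2.
\]
By (T), $\omega_\eps(2\vartheta_\eps h_\eps-h_\eps^2)\to2h\Lambda(\vartheta)-h^2\Lambda(1)=h^2\Lambda(1)$. Lemma~\ref{l:harmonic} now gives $\mathsf G_\eps\bar\gamma\to0$, as required. \qed

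\section{Proofs of Theorem~\ref{t:domains} and Corollary~\ref{c:DPS}}\label{s:domains}

We use twice the following fact:
\begin{equation}\label{e:square}
u\in\cB\ \text{ and }\ u^2\in H_0^1(\Omega)\quad\Longrightarrow\quad u\in H_0^1(\Omega).
\end{equation}
Indeed, $u\min(1,nu^2)$ belongs to $H^1_0(\Omega)$, has gradient bounded by $3|\nabla u|$, and tends to $u$ as $n\to\infty$.

\subsection{Arbitrary domains}
Extend a function on $\Omega_\eps^{\rm cube}$ by zero to $\eps\Z^d$, and interpolate it multilinearly. The result has compact support in $\Omega$. Its Dirichlet integral is at most a constant times
\begin{equation}\label{e:full}
\|\nabla^\eps u_\eps\|_{L^2}^2+\eps^{d-2}\sum_{x\in\partial\Omega_\eps}u_\eps(x)^2.
\end{equation}
Hence, if $u_\eps\to u$ and \eqref{e:full} is bounded, then $u\in H^1_0(\Omega)$. This proves (b).

We turn to (a). For (R), let $u_\eps(x)$ be the average of $u$ over the cube $\square_x$ of side $\eps$ centered at $x$. On an edge,
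\[
\nabla^\eps_iu_\eps(x)=\eps^{-d}\int_0^1\int_{\square_x+r\eps e_i}\partial_iu\,dy\,dr.
\]
For fixed $r$, the shifted cubes are disjoint and lie in $\Omega$. Jensen's inequality gives $\|\nabla^\eps u_\eps\|_{L^2}\le\|\nabla u\|_{L^2}$. Together with \eqref{e:compact}, this proves (R).

For (T), let $\tau_\eps$ vanish on $\partial\Omega_\eps$ and solve $-\Delta_\eps\tau_\eps=1$ at the other vertices, where $\Delta_\eps$ is the lattice Laplacian. Then
\begin{equation}\label{e:hm}
\omega_\eps(u)=\int u-\int\nabla^\eps\tau_\eps\cdot\nabla^\eps u.
\end{equation}
Indeed, both sides vanish if $u=0$ on $\partial\Omega_\eps$, and both equal $\int u$ if $u$ is harmonic off $\partial\Omega_\eps$.

The functions $\tau_\eps$ are uniformly bounded, by comparison with a quadratic, and $\|\nabla^\eps\tau_\eps\|_{L^2}^2=\int\tau_\eps$. By \eqref{e:compact} and \eqref{e:full}, they converge to the solution $\tau\in H_0^1(\Omega)$ of $-\Delta\tau=1$. The gradients converge strongly, since $\int\tau_\eps\to\int\tau=\|\nabla\tau\|_{L^2}^2$. So \eqref{e:hm} proves (T), with
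\[
\Lambda(u)=\int_\Omega u-\int_\Omega\nabla\tau\cdot\nabla u=\int_\Omega\mathsf Hu.
\]
Here $\mathsf Hu$ is the harmonic function with $u-\mathsf Hu\in H_0^1(\Omega)$.

For (D), let $\beta<1$ and let $u_\eps\to u$ be tame with bounded energy. Then $\omega_\eps(u_\eps^2)\to0$, so $\int\mathsf H(u^2)=0$. The weak maximum principle gives $\mathsf H(u^2)\ge0$. Hence $\mathsf H(u^2)=0$, that is, $u^2\in H_0^1(\Omega)$. We conclude by \eqref{e:square}. \qed

\subsection{Domains with continuous boundary}
Such a domain has $|\partial\Omega|=0$. Restrictions of functions in $C_c^\infty(\R^d)$ are dense in $H^1(\Omega)$, and a function whose zero extension lies in $H^1(\R^d)$ belongs to $H^1_0(\Omega)$ \cite[Thms.~1.4.2.1 and 1.4.2.2]{Gri}.

\emph{Proof of (c).} Let $u_\eps\to u$ be as in (D), and extend $u_\eps^2$ by zero to $\eps\Z^d$. Its gradient on the whole lattice is $\nabla^\eps(u_\eps^2)$, which is bounded in $L^2$, plus a term of $L^1$-norm at most
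\[
2d\,\eps^{d-1}\sum_{x\in\partial\Omega_\eps}u_\eps(x)^2\le C\eps^{1-\beta}\longrightarrow0.
\]
So $u^2\one_\Omega\in H^1(\R^d)$. Thus $u^2\in H_0^1(\Omega)$, and \eqref{e:square} applies.

\emph{Proof of (d).} Property (R) follows from the density of smooth functions, a diagonal argument and truncation. To prove (T), we discard a small part of $\partial\Omega_\eps$ and join the rest to the interior by lattice segments.

Fix $\lambda>0$. Choose an open neighborhood $U$ of $S$ with $\Haus(\overline U\cap\partial\Omega)\le\lambda$. Then $\limsup\omega_\eps(U)\le\lambda$. Let $\theta=1/(20\sqrt d)$. Let $F_r$ be the set of $p\in\partial\Omega$ for which there is a unit vector $n$ such that, inside $B(p,r)$,
\[
\{y:(y-p)\cdot n>\theta|y-p|\}\subset\Omega\subset\{y:(y-p)\cdot n>-\theta|y-p|\}.
\]
By Rademacher's theorem, $\Haus(\partial\Omega\setminus F_r)\to0$ as $r\to0$.

Call $x\in\partial\Omega_\eps\setminus U$ \emph{good} if there is $p\in F_r$ with $|x-p|\le2\eps$. Suppose that $x\in\partial\Omega_\eps\setminus U$ is not good, and take $p\in\partial\Omega$ with $|x-p|\le\eps$. Then $B(p,\eps)\cap\partial\Omega$ misses $F_r$. For small $\eps$ it has measure at least $c_U\eps^{d-1}$, because the boundary is Lipschitz there. These balls have bounded overlap. So the total $\omega_\eps$-mass of such $x$ is at most $C_U\Haus(\partial\Omega\setminus F_r)$. Fix $r$ so that this is at most $\lambda$.

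Let $x$ be good, with corresponding $p$ and $n$. Choose a lattice direction $e$ with $e\cdot n\ge1/\sqrt d$. Since $x\in\Omega$, we have $(x-p)\cdot n>-2\theta\eps$. The first inclusion above then gives
\[
B\big(x+se,\,s/(2\sqrt d)\big)\subset\Omega,\qquad\eps\le s\le r/4.
\]
For small $\eps$, the points $x+k\eps e$ with $\eps\le k\eps\le r/4$ therefore belong to $\Omega_\eps$: a lattice segment in $\Omega$ joins them to a fixed compact subset of $\Omega$. They are not in $\partial\Omega_\eps$ once $k>2\sqrt d$. Hence, for $\delta<r/4$, the segments $\{x+k\eps e:0\le k\eps\le\delta\}$ issued from good points have overlap bounded in terms of $d$.

Bound $|u(x)|$ by the mean of $|u|$ on its segment plus the variation of $u$ along it, and sum over $x$. For small $\eps$ and every function $u$ on $\Omega_\eps$, we get
\begin{equation}\label{e:trace}
\omega_\eps(|u|)\le3\lambda\|u\|_\infty+C_U\delta^{-1}\|u\|_{L^1}+C_U\,|\{\dist(\cdot,\partial\Omega)\le2\delta\}|^{1/2}\,\|\nabla^\eps u\|_{L^2}.
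\end{equation}

Now let $u_\eps\to u$ be tame. Choose uniformly bounded Lipschitz functions $u^k$ on $\R^d$ with $u^k\to u$ in $H^1(\Omega)$. Apply \eqref{e:trace} to $u_\eps-u^k$, and let $\eps\to0$, $k\to\infty$, $\delta\to0$ and $\lambda\to0$, in this order. This gives
\[
\lim_{k\to\infty}\limsup_{\eps\to0}\Big|\omega_\eps(u_\eps)-\int_{\partial\Omega}u^k\,d\Haus\Big|=0.
\]
The traces of $u^k$ converge to that of $u$ locally in $L^2(\partial\Omega\setminus S)$. They are uniformly bounded, so they also converge in $L^1(\partial\Omega)$. This proves (T). \qed

\begin{remark}[Unit weights on a H\"older domain]\label{r:holder}
Let $a\in(0,1)$ and $\Omega=\{|x_1|<1,\ |x_2|<F(x_1)\}\subset\R^2$. Here $F$ is continuous and positive on $(-1,1)$, and equals $\sqrt{1-x_1^2}$ for $|x_1|\ge1/2$. On every interval $J\subset[-1/2,1/2]$ its oscillation is comparable to $|J|^a$, as for a Weierstrass function. Take $\Omega_\eps^{\rm grid}$ and $\alpha_\eps\equiv1$.

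Each column with $|x_1|\le1/2$ contains $O(\eps^{a-1})$ boundary vertices, all within $O(\eps^a)$ of its ends. Their total number is at least $c\eps^{a-2}$: on every $M$ consecutive columns, the sampled values of $F$ oscillate by at least $c(M\eps)^a-C\eps^a$, and we may fix $M$ large. The other columns contain $O(\eps^{-1})$ boundary vertices in all.

So $\omega'_\eps=\eps^{1-a}\omega_\eps$ has mass of order one. Up to a vanishing part, it gives mass $O(\eps)$ to each column. Averaging along columns yields
\[
\omega'_\eps(|u|)\le o(1)\|u\|_\infty+C\delta^{-1}\|u\|_{L^1}+C\delta^{1/2}\|\nabla^\eps u\|_{L^2}.
\]
As above, (T) then holds for $\omega'_\eps$ along any weakly convergent subsequence. For $\beta=2-a$ we have $\eps^{\beta-1}\omega_\eps=\omega'_\eps$. By Theorem~\ref{t:limit}, all limit points are then of Robin type, although $\beta>1$.
\end{remark}

\subsection{Proof of Corollary~\ref{c:DPS}}
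A Lipschitz domain satisfies \eqref{e:mink}. The convergence in $D([0,T];H^{-q}(\R^d))$ therefore follows from Theorems~\ref{t:limit} and~\ref{t:domains}(c),(d).

Each $f\in\mathcal S^\partial(\Omega)$ lies in the domain of the Dirichlet, Robin or Neumann Laplacian, and $\Delta f$ is bounded \cite[Prop.~3.12]{DPS}. On a Lipschitz domain, such a function is H\"older continuous on $\overline\Omega$. See \cite[Thm.~8.29]{GT} for the Dirichlet case and \cite{Nit} for the other two. Hence $f$ extends to a real-valued observable, and $\cY^\eps(f)$ is tight in $D([0,T];\R)$. By Mitoma's theorem \cite{Mit}, tightness for each $f$, together with convergence of the finite-dimensional distributions, gives convergence in $D([0,T];\mathcal S^\partial(\Omega)')$. \qed

\begin{thebibliography}{99}
\bibitem{BJSW} D. Bernard, T. Jin, S. Scopa and S. Wei, Large deviations of density fluctuations in the boundary driven quantum symmetric simple inclusion process, arXiv:2503.18763.
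\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{BC} K. Burdzy and Z.-Q. Chen, Reflecting random walk in fractal domains, \emph{Ann. Probab.} 41 (2013).
\bibitem{CG} J. P. Chen and P. Gon\c calves, Asymptotic behavior of density in the boundary-driven exclusion process on the Sierpinski gasket, arXiv:1904.08789.
\bibitem{DPS} L. Dello Schiavo, L. Portinale and F. Sau, Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains, \emph{Ann. Appl. Probab.} 34 (2024); arXiv:2112.14196.
\bibitem{FRS} S. Floreani, F. Redig and F. Sau, Orthogonal polynomial duality of boundary driven particle systems and non-equilibrium correlations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).
\bibitem{FGN} T. Franco, P. Gon\c calves and A. Neumann, Non-equilibrium and stationary fluctuations of a slowed boundary symmetric exclusion, \emph{Stochastic Process. Appl.} 129 (2019).
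\bibitem{GK1} B. Gess and V. Konarovskyi, A quantitative central limit theorem for the simple symmetric exclusion process, arXiv:2408.01238.
\bibitem{GK2} B. Gess and V. Konarovskyi, Higher-order Gaussian approximations on path space for the simple symmetric exclusion process, arXiv:2610.13308.
\bibitem{GLP} S. Ghosh, T. M. Liggett and R. Pemantle, Multivariate CLT follows from strong Rayleigh property, \emph{Proc. ANALCO} (2017).
\bibitem{GKRV} C. Giardin\`a, J. Kurchan, F. Redig and K. Vafayi, Duality and hidden symmetries in interacting particle systems, \emph{J. Stat. Phys.} 135 (2009).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GJMN} P. Gon\c calves, M. Jara, O. Menezes and A. Neumann, Non-equilibrium and stationary fluctuations for the SSEP with slow boundary, \emph{Stochastic Process. Appl.} 130 (2020).
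\bibitem{Gri} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.
\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003).
\bibitem{LMO} C. Landim, A. Milan\'es and S. Olla, Stationary and nonequilibrium fluctuations in boundary driven exclusion processes, \emph{Markov Process. Related Fields} 14 (2008).
\bibitem{LS} C. Landim and S. Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897.
\bibitem{MS} M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.
\bibitem{Mit} I. Mitoma, Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$, \emph{Ann. Probab.} 11 (1983).
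\bibitem{Nit} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \emph{J. Differential Equations} 251 (2011).
\bibitem{RS} F. Redig and F. Sau, Factorized duality, stationary product measures and generating functions, \emph{J. Stat. Phys.} 172 (2018).
\bibitem{Spo} H. Spohn, Long range correlations for stochastic lattice gases in a non-equilibrium steady state, \emph{J. Phys. A} 16 (1983).
\end{thebibliography}

\end{document}
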